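\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vex}{vex}
\DeclareMathOperator{\cav}{cav}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{observation}{Observation}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{The convex hull of a general monomial over a box}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Global optimization methods relax a polynomial one monomial at a time, yet the convex hull of a monomial has been known only for special exponents and special boxes. We construct this hull for every monomial over every box. Whenever the box contains the origin, the hull has a second-order cone formulation of polynomial size, which is linear for a multilinear monomial. In general the size is exponential only in the number of variables whose range excludes zero. Such variables are a real obstruction: every monomial in $n$ variables has a positive box over which all semidefinite formulations have size $2^{n^{\Omega(1)}}$. Over $[0,1]^n$ and $[-1,1]^n$ we also give the envelopes of every monomial in the original variables.
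\end{abstract}

\section{Introduction}

Let $x^\alpha=\prod_{j=1}^n x_j^{\alpha_j}$ be a monomial with $\alpha\in\Z^n_{\ge1}$, and let $B=\prod_{j=1}^n[l_j,u_j]$ be a box with $l_j<u_j$. Since the work of McCormick \cite{McC}, a standard way to relax a polynomial optimization problem has been to introduce a variable $w$ for each monomial and to enclose the graph
\[
\G_B=\{(x,w)\in B\times\R\mid w=x^\alpha\}
\]
in a convex set. The best choice is $\conv\G_B$. Adams, Gupte and Xu \cite{AGX} bounded the error of this choice. They had to work around the hull itself because, as they point out, no explicit description was available for a general monomial.

Most of what is known concerns the multilinear monomial $\prod_jx_j$. Its hull is a polytope with one vertex above each vertex of $B$ \cite{Rik}, which gives a formulation with $2^n$ variables. The facets over arbitrary boxes are known for $n=2$ \cite{AF} and $n=3$ \cite{MF1,MF2}. For general $n$, the hull is known over $[0,1]^n$ \cite{Cra,RS}, over boxes symmetric about the origin \cite{LNL,AGX}, over boxes with constant ratio \cite{TRX,AGX,XAG}, and over nonnegative boxes with at most one positive lower bound \cite{LSS}. The concave envelope is known over all nonnegative boxes \cite{Ben,TRX}. Boxes on which the variables change sign require a long case analysis already for $n=3$.

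Less is known for higher exponents. Available results cover odd powers of one variable \cite{LP}, classes of bivariate functions \cite{JMW,LS}, products of a convex function and a componentwise concave function \cite{KS}, and bivariate monomials on cones \cite{Bel}. They do not give the convex envelope of a general monomial even over $[0,1]^n$.

\paragraph{Our contribution.}
We give an exact extended formulation of $\conv\G_B$ for all $\alpha$ and $B$, and we identify what makes it large. High exponents and sign changes cost only a polynomial factor. Superpolynomial size can be caused only by variables that stay away from zero, and we show that these variables do cause it.

\paragraph{Notation.}
The degree of $x^\alpha$ is $d=\sum_j\alpha_j$. The convex and concave envelopes of a function $f$ over $B$ are $\vex_B[f]$ and $\cav_B[f]$. The vectors of zeros and ones are $\zero$ and $\one$. We write $t_+=\max\{t,0\}$ and $z(O)=\sum_{j\in O}z_j$. A \emph{formulation} of a convex set is a system of linear equations, linear inequalities and three-dimensional second-order cone constraints whose solution set projects onto that set. Coefficients may be real. The \emph{size} is the number of inequalities and cones, and the formulation is \emph{linear} if it has no cones. A \emph{semidefinite formulation} may also contain linear matrix inequalities, each of which adds its order to the size.

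\subsection{Main results}

\subsubsection{Arbitrary box}

Let $D=\{j\mid 0\notin[l_j,u_j]\}$. Our bound uses two parameters:
\begin{itemize}
\item $\Pi$ is the number of distinct values that $\prod_{j\in D}|x_j|^{\alpha_j}$ takes at the vertices of $B$;
\item $\rho$ is the largest of the number $2$ and the ratios $|u_j/l_j|$ and $|l_j/u_j|$ with $l_ju_j\neq0$.
\end{itemize}
Thus $1\le\Pi\le2^{|D|}$. For a rational box, $\log\rho$ is at most linear in the encoding length.

\begin{theorem}\label{thm:main}
For every $\alpha\in\Z^n_{\ge1}$ and every box $B$, the set $\conv\G_B$ has a formulation of size polynomial in $n$, $d$, $\log\rho$ and $\Pi$. It is linear if $\alpha=\one$.
\end{theorem}

\begin{corollary}\label{cor:main}
The set $\conv\G_B$ has a formulation of size polynomial in $n$, $d$ and $\log\rho$ in each of the following cases:
\begin{enumerate}
\item $B$ contains the origin, or more generally $|D|=O(\log n)$;
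\item the ratios $u_j/l_j$, $j\in D$, take a bounded number of values, as for $B=[1,r]^n$.
\end{enumerate}
Moreover, for $0<\varepsilon\le1$, any box can be enlarged, changing each bound by a factor of at most $1+\varepsilon$, to a box for which the size is polynomial in $n$, $d$, $\log\rho$ and $1/\varepsilon$.
\end{corollary}
\begin{proof}
In the first case $\Pi\le2^{|D|}$. With $k$ distinct ratios, $\Pi\le(d+1)^k$. For the last claim, enlarge each interval with $j\in D$ until the ratio of its endpoints is a power of $1+\varepsilon$. Then $\Pi\le1+d\lceil\log_{1+\varepsilon}\rho\rceil$.
\end{proof}

The parameter $\Pi$ cannot be removed from Theorem~\ref{thm:main}, whatever the exponents are.

\begin{theorem}\label{thm:lower}
There is a constant $c>0$ with the following property. For all large $n$ and every $\alpha\in\Z^n_{\ge1}$ there is a box $B=\prod_j[1,u_j]$ with $\log\rho=O(n\log n)$ such that every semidefinite formulation of $\conv\G_B$ has size at least $2^{n^c}$.

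For $\alpha=\one$ there is a box $\prod_j[1,u_j]$ with integers $u_j\le n^{O(1)}$ such that every linear formulation of $\conv\G_B$ has size $2^{\Omega(n/\log n)}$.
\end{theorem}

\subsubsection{Standard boxes}

The polynomial in Theorem~\ref{thm:main} has a high degree, and for a general box we do not obtain a list of inequalities in the $(x,w)$-space. Over the two standard boxes the answer is much simpler. For $\eta\in\{0,-1\}$ and $\sigma\in[\eta,1]$, define
\[
\beta^\eta_j(\sigma)=\min\{\beta\ge0\mid \sigma-\beta(1-t)\le t^{\alpha_j}\ \ \forall t\in[\eta,1]\}.
\]
For example, $\beta^0_j(\sigma)=\sigma$ if $\alpha_j=1$. If $\alpha_j\ge2$, then $\beta^0_j(\sigma)=\alpha_j\tau^{\alpha_j-1}$, where $\tau\in[0,1]$ solves $\alpha_j\tau^{\alpha_j-1}-(\alpha_j-1)\tau^{\alpha_j}=\sigma$.

\begin{theorem}\label{thm:cube}
For $B=[0,1]^n$ and $x\in B$,
\begin{align}
\vex_B[x^\alpha](x)&=\max_{0\le\sigma\le1}\Big\{\sigma-\sum_{j=1}^n\beta^0_j(\sigma)(1-x_j)\Big\}\label{eq:cubedual}\\
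&=\min\Big\{\sum_{j=1}^n\frac{(\lambda_j+x_j-1)_+^{\alpha_j}}{\lambda_j^{\alpha_j-1}}\ \Big|\ \lambda\ge\zero,\ \sum_{j=1}^n\lambda_j=1\Big\},\label{eq:cubeprimal}
\end{align}
where a term with $\lambda_j=0$ is zero. If $\alpha=a\one$, the envelope equals $\big(\sum_jx_j-n+1\big)_+^a$.
\end{theorem}

The concave envelope over $[0,1]^n$ is $\min_jx_j$ (see \cite{AGX}). Hence \eqref{eq:cubeprimal} gives a formulation of the hull of size $O(\sum_j\log 2\alpha_j)$.

\begin{theorem}\label{thm:sym}
For $B=[-1,1]^n$ and $x\in B$,
\[
\vex_B[x^\alpha](x)=\max\Big\{\sigma-\sum_{j=1}^n\beta^{-1}_j(\sigma)(1-v_jx_j)\ \Big|\ \sigma\in[-1,1],\ v\in\{-1,1\}^n,\ v^\alpha=1\Big\}.
\]
If all exponents are even, the concave envelope is $1$. If $\alpha_j$ is odd, it is $-\vex_B[x^\alpha](x')$, where $x'$ is $x$ with its $j$th entry negated.
\end{theorem}

By scaling, these two theorems cover all boxes with a vertex at the origin and all boxes symmetric about it. For $\alpha=\one$ they reduce to the descriptions in \cite{Cra} and \cite{AGX}.

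\subsubsection{Outline}

In \S\ref{sec:prelim} we find a set of points that generates the convex envelope, and we recall some operations on formulations. The standard boxes are treated in \S\ref{sec:standard}. Theorem~\ref{thm:main} is proved in \S\ref{sec:general}, where the positive and the negative values of the monomial require different constructions. The lower bound is proved in \S\ref{sec:lower}.

\section{Preliminaries on envelopes and formulations}\label{sec:prelim}

The hull $\conv\G_B$ consists of the points $(x,w)\in B\times\R$ with $\vex_B[x^\alpha](x)\le w\le-\vex_B[-x^\alpha](x)$. It therefore suffices to study convex envelopes. From now on $f$ denotes either $x^\alpha$ or $-x^\alpha$.

Call $x\in B$ a \emph{generating point} if it is of one of three types:
\begin{itemize}
\item[(Z)] $f(x)=0$;
\item[(P)] $f(x)>0$ and $x$ lies on an edge of $B$;
\item[(N)] $f(x)<0$ and $x$ is a vertex of $B$.
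\end{itemize}
The generating points form a compact set that contains every vertex of $B$. The next lemma is an instance of the usual second-order test for generating sets \cite{TS,JMW,KS}.

\begin{lemma}\label{lem:gen}
For every affine function $\ell$, the minimum of $f-\ell$ over $B$ is attained at a generating point. Consequently, $\vex_B[f](x)$ is the least $w$ such that $(x,w)$ is a convex combination of points $(y,f(y))$ with $y$ generating.
\end{lemma}
\begin{proof}
Choose a minimizer $x$ with as many coordinates at their bounds as possible. We may assume $f(x)\ne0$. The Hessian of $f$ in the remaining coordinates is positive semidefinite. Its principal minor for two indices $i\ne j$ would be
\[
\frac{f(x)^2\,\alpha_i\alpha_j(1-\alpha_i-\alpha_j)}{x_i^2x_j^2}<0,
\]
so at most one coordinate is not at a bound. If there is none, $x$ is a vertex. Suppose that $x_j$ is not at a bound. If $\alpha_j=1$, then $f-\ell$ is affine, and hence constant, along this edge, which contradicts the choice of $x$. So $\alpha_j\ge2$, and $f(x)\alpha_j(\alpha_j-1)/x_j^2\ge0$ gives $f(x)>0$.

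The function described in the second claim is closed and convex with domain $B$. By the first claim, it has the same affine underestimators as $f$.
\end{proof}

We use the following standard facts.

\begin{observation}\label{obs:ops}
\begin{enumerate}
\item Size is subadditive under intersections and Cartesian products. It does not increase under affine images or when equations are added.
\item If $k$ compact convex sets have formulations of total size $s$, the convex hull of their union has one of size at most $s+k$. It is linear if the given ones are \cite{Bal,BN}.
\item The set $\{(y,w,\lambda)\ge\zero\mid y^a\le w\lambda^{a-1}\}$, for $a\in\Z_{\ge1}$, has a formulation of size $O(\log2a)$ \cite{AG}.
\item Suppose that membership in $V\subseteq\{0,1\}^m$ can be decided by reading $z_1,\dots,z_m$ in order, with at most $s$ possible states after each step. Then $\conv V$ has a linear formulation of size $O(ms)$, given by unit flows in the graph of states \cite{MRC}.
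\end{enumerate}
\end{observation}

\section{Monomial over the standard boxes}\label{sec:standard}

When the box contains the origin, a given affine function needs to be tested on only $n$ edges.

\begin{proposition}\label{prop:star}
Let $\zero\in B$, let $\ell$ be affine, and let $v$ be a vertex of $B$ maximizing $\ell$. Then the minimum of $f-\ell$ over $B$ is attained on an edge containing $v$ or at a point of type (N).
\end{proposition}
\begin{proof}
Write $\ell(x)=c_0+c^\top x$, and let $x$ be a generating point that minimizes $f-\ell$. Suppose that $x$ is of type (Z), with $x_i=0$. Replacing the $i$th entry of $v$ by $0$ gives a point on an edge containing $v$, at which $f=0$ and $\ell$ is at least $\ell(x)$. This point is also a minimizer.

Suppose that $x$ is of type (P). Replacing $x_i$ by $0$ changes $f-\ell$ by $c_ix_i-f(x)$. Hence $c_ix_i\ge f(x)>0$ for every $i$. If $x_i$ is at a bound, this forces $x_i=v_i$, because $l_i\le0\le u_i$. So $x$ lies on an edge containing $v$.
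\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:cube}}]
Let $\ell_\sigma$ be the affine function in \eqref{eq:cubedual}. It is maximized at $\one$. By the definition of $\beta^0_j$, it underestimates $x^\alpha$ on the edges containing $\one$. There are no points of type (N), so Proposition~\ref{prop:star} gives $\ell_\sigma\le x^\alpha$ on $B$.

Conversely, let $\ell$ be an affine underestimator, and let $\sigma$ be its maximum over $B$. If $\sigma\le0$, then $\ell\le0=\ell_0$. Otherwise the maximum is attained at $\one$, since $x^\alpha$ vanishes at all other vertices. Then $\sigma\le1$ and $\ell=\sigma-\sum_j\beta_j(1-x_j)$ with $\beta\ge\zero$. Restricting to the edges containing $\one$ gives $\beta_j\ge\beta^0_j(\sigma)$, so $\ell\le\ell_\sigma$. This proves \eqref{eq:cubedual}.

Let $h(x)$ be the minimum in \eqref{eq:cubeprimal}. Its $j$th term is the perspective of the convex function $s\mapsto(1-s)_+^{\alpha_j}$, evaluated at $(1-x_j,\lambda_j)$. Hence $h$ is convex. If $x_j=0$, or if all coordinates other than $x_j$ equal $1$, then $\lambda_j=1$ shows that $h(x)\le x^\alpha$. These cases cover all generating points, so $h\le\vex_B[x^\alpha]$ by Lemma~\ref{lem:gen}. On the other hand, $\beta^0_j(\sigma)\ge\sigma$, and therefore $(1-s)_+^{\alpha_j}\ge\sigma-\beta^0_j(\sigma)s$ for all $s\ge0$. So the $j$th term is at least $\lambda_j\sigma-\beta^0_j(\sigma)(1-x_j)$. Summing gives $h\ge\ell_\sigma$, which proves \eqref{eq:cubeprimal}.

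If $\alpha=a\one$, then \eqref{eq:cubedual} equals $\max_\sigma\{\sigma-\beta_1^0(\sigma)s\}$ with $s=\sum_j(1-x_j)$. For $s\le1$ this is $(1-s)^a$, by the case $n=1$. For $s\ge1$ it is $0$.
\end{proof}

\begin{remark}
The factorable relaxation, which convexifies the powers and the product separately, gives the underestimator $(\sum_jx_j^{\alpha_j}-n+1)_+$. For $x_1^2x_2^2$ at $x_1=x_2=1/\sqrt2$ its value is $0$. The envelope there is $(\sqrt2-1)^2\approx0.17$, and the monomial is $0.25$.
\end{remark}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:sym}}]
Let $\ell_{\sigma,v}$ be the affine function in the statement. It is maximized at $v$. On the $j$th edge containing $v$ we have $x^\alpha=(v_jx_j)^{\alpha_j}\ge\ell_{\sigma,v}(x)$. A vertex of type (N) differs from $v$ in a coordinate $j$ with odd $\alpha_j$. At such a vertex, $\ell_{\sigma,v}\le\sigma-2\beta^{-1}_j(\sigma)\le-1$. By Proposition~\ref{prop:star}, $\ell_{\sigma,v}$ is an underestimator.

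Conversely, let an affine underestimator $\ell$ attain its maximum $\sigma$ at the vertex $v$. If $\sigma\le-1$, then $\ell$ is dominated by $\ell_{-1,\one}=-1$. Otherwise $v^\alpha=1$ and $\sigma\le1$, and the edges containing $v$ give $\ell\le\ell_{\sigma,v}$ as before.

If all exponents are even, then $x^\alpha$ takes its maximum value $1$ at every vertex. If $\alpha_j$ is odd, then negating $x_j$ negates $x^\alpha$. This gives the concave envelopes.
\end{proof}

\section{Monomial over an arbitrary box}\label{sec:general}

Call a point $(x,w)$ \emph{valid} if $x\in B$ and $w\ge\vex_B[f](x)$. Our plan is to cover the graph of $f$ over the generating points by polynomially many compact convex sets of valid points, each with a small formulation.

Let $e_j^0,e_j^1$ be the endpoints of $[l_j,u_j]$, ordered so that $|e_j^0|\le|e_j^1|$. We use the coordinates $z\in[0,1]^n$ given by $x_j=e_j^0+(e_j^1-e_j^0)z_j$. The indices outside $D$ split into
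\[
H=\{j\mid e_j^0=0\}\qquad\text{and}\qquad M=\{j\mid l_j<0<u_j\}.
\]
Let $O=\{j\in M\mid\alpha_j\text{ odd}\}$, and put $r_j=|e_j^1/e_j^0|^{\alpha_j}\ge1$ for $j\in M\cup D$. A vertex with $f\neq0$ has $z_H=\one$. At such a vertex,
\begin{equation}\label{eq:vertex}
f=C\,(-1)^{z(O)}\prod_{j\in M\cup D}r_j^{z_j}
\end{equation}
for a constant $C\ne0$.

The variables in $D$ are handled by fixing their product. For $D'\subseteq D$, let
\[
Y(D',\pi)=\conv\Big\{z\in\{0,1\}^{D'}\ \Big|\ \prod_{j\in D'}r_j^{z_j}=\pi\Big\}.
\]
The product over any subset of $D$ takes at most $\Pi$ values. So at most $\Pi$ of these polytopes are nonempty, and each has a linear formulation of size $O(n\Pi)$ by Observation~\ref{obs:ops}(4).

The difficulty lies in the variables in $M$, whose product can take $2^{|M|}$ values.

\subsection{Positive values}\label{sec:pos}

We group the edges of $B$ according to an approximate value of the product. Within a group, we relax the small remaining factors by McCormick inequalities. This relaxation is not exact for the group. We show that its error is absorbed because every variable in $M$ can be set to zero.

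Fix an edge direction $j$ and write $a=\alpha_j$. Cover $[l_j,u_j]$ by subintervals as follows. If $j\notin D$, use those of $[l_j,0]$ and $[0,u_j]$ that are nondegenerate. If $j\in D$, use $O(\log\rho)$ subintervals on each of which $|x_j|$ varies by a factor of at most $2$. Fix one subinterval $J$, and let $b$ be the maximum of $|x_j|$ on $J$. Note that $|x_j|$ is linear on $J$.

Let $I=M\setminus\{j\}$, relabelled as $\{1,\dots,m\}$. With $\kappa=1+\frac1{4n}$, write
\[
r_i=\kappa^{k_i}\theta_i^{\,a},\qquad k_i\in\Z_{\ge0},\quad1\le\theta_i^{\,a}<\kappa,\qquad i\in I.
\]
Using Bernoulli's inequality, $\kappa^n<2$ and $\ln\kappa\ge\frac1{5n}$, we get
\beg{equation}\label{eq:theta}
0\le\theta_i-1\le\frac1{4a},\qquad\prod_{i\in I}\theta_i\le2,\qquad\sum_{i\in I}k_i\le5nd\ln\rho.
\end{equation}

Consider the points of type (P) on edges in direction $j$ with $x_j\in J$. They have $z_{H\setminus\{j\}}=\one$, and the sign of $f$ prescribes the parity of $z(O\setminus\{j\})$. Group them by the two values
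\[
\pi=\prod_{i\in D\setminus\{j\}}r_i^{z_i}\qquad\text{and}\qquad K=\sum_{i\in I}k_iz_i.
\]
Fix a nonempty group. Let $V\subseteq\{0,1\}^I$ be the set of vectors with the given value $K$ and the prescribed parity. There is a constant $P>0$ such that
\begin{equation}\label{eq:group}
f=P\Big(|x_j|\prod_{i\in I}\theta_i^{z_i}\Big)^{a}
\end{equation}
whenever $x_j\in J$, $z_I\in V$, $z_{H\setminus\{j\}}=\one$, and $z_{D\setminus\{j\}}$ is a vertex of $Y(D\setminus\{j\},\pi)$.

Define $X^+$ to be the projection onto the $(x,w)$-space of the system
\begin{subequations}\label{eq:pos}
\begin{align}
&x_j\in J,\quad z_I\in\conv V,\quad z_{H\setminus\{j\}}=\one,\quad z_{D\setminus\{j\}}\in Y(D\setminus\{j\},\pi),\\
&\xi_0=|x_j|,\quad \xi_i\ge\xi_{i-1},\quad \xi_i\ge\theta_i\xi_{i-1}-2b(\theta_i-1)(1-z_i)\quad(i=1,\dots,m),\label{eq:posb}\\
&P\xi_m^{\,a}\le w\le\max_B|f|.
\end{align}
\end{subequations}
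This system has size polynomial in $n,d,\log\rho,\Pi$, by \eqref{eq:theta} and Observation~\ref{obs:ops}. It is linear if $a=1$.

\begin{proposition}\label{prop:pos}
The set $X^+$ contains $(x,f(x))$ for every $x$ in the group, and all its points are valid.
\end{proposition}
\begin{proof}
For the first claim take $\xi_i=|x_j|\prod_{h\le i}\theta_h^{z_h}$. These numbers are at most $2b$, so \eqref{eq:posb} holds.

For the second claim, we show that $w\ge\ell(x)$ on $X^+$ for every affine underestimator $\ell$ of $f$. The variables $z_{D\setminus\{j\}}$ are not linked to the others in \eqref{eq:pos}, so we may fix them at a vertex of their polytope. We also fix $z_{H\setminus\{j\}}=\one$. On the resulting face of $B$ we can write
\[
\ell=g(|x_j|)-\sum_{i\in I}\delta_i|z_i-v_i|\qquad(x_j\in J),
\]
with $g$ affine, $\delta\ge\zero$ and $v\in\{0,1\}^I$. Let $\sigma$ be the maximum of $g(|x_j|)$ over $J$. Since $w\ge0$ on $X^+$, we may assume $\sigma>0$.

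Start at a point where $z_I=v$ and $\ell=\sigma$, and move one variable $x_i$, $i\in I$, to zero. This makes $f=0$ and lowers $\ell$ by at most $\delta_i$. Hence $\delta_i\ge\sigma$ for all $i\in I$. Now take any solution of \eqref{eq:pos}, and put $s=|x_j|$ and $\Delta=\sum_{i\in I}|z_i-v_i|$. Then
\begin{equation}\label{eq:ellbound}
\ell(x)\le g(s)-\sigma\Delta.
\end{equation}
If $\Delta\ge1$, then $\ell(x)\le0\le w$. So assume $\Delta<1$. The function $\Delta$ is affine on $[0,1]^I$ and is at least $1$ at every binary point other than $v$. Since $z_I\in\conv V$, it follows that $v\in V$. With $\Theta=\prod_i\theta_i^{v_i}$, equation \eqref{eq:group} now gives
\begin{equation}\label{eq:gbound}
g(|y|)\le P\Theta^a|y|^a\qquad\forall y\in J.
\end{equation}

Use the first inequality in \eqref{eq:posb} if $v_i=0$ and the second if $v_i=1$. By \eqref{eq:theta},
\[
\xi_i\ge\theta_i^{v_i}\xi_{i-1}-\frac{b}{2a}|z_i-v_i|.
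\]
Dividing by $\prod_{h\le i}\theta_h^{v_h}\ge1$ and summing over $i$ yields
\begin{equation}\label{eq:xibound}
\xi_m\ge\Theta\Big(s-\frac{b\Delta}{2a}\Big).
\end{equation}
We finish in two cases, using the inequality $(1-\Delta/a)^a\ge1-\Delta$ in both.

\begin{description}
\item[Case 1: $j\in D$.] Here $s\ge b/2$, so $\xi_m\ge\Theta s(1-\Delta/a)$. By \eqref{eq:gbound} and \eqref{eq:ellbound},
\[
w\ge(1-\Delta)P\Theta^as^a\ge(1-\Delta)g(s)\ge g(s)-\sigma\Delta\ge\ell(x).
\]

\item[Case 2: $j\notin D$.] Here \eqref{eq:gbound} holds for all $|y|\in[0,b]$. In particular $g(0)\le0$, so $g(s)\le\sigma s/b$. If $s\le b\Delta$, this gives $\ell(x)\le0\le w$. Otherwise write $s=(1-\Delta)s'+\Delta b$ with $s'\in[0,b]$. Then
\[
s-\frac{b\Delta}{a}=(1-\Delta)s'+\Delta\Big(1-\frac1a\Big)b\ \ge\ \Big(1-\frac\Delta a\Big)s'.
\]
So \eqref{eq:xibound} gives $\xi_m\ge\Theta s'(1-\Delta/a)$, and
\[
w\ge(1-\Delta)P\Theta^a(s')^a\ge(1-\Delta)g(s')=g(s)-\Delta g(b)\ge g(s)-\sigma\Delta\ge\ell(x).\qedhere
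\]
\end{description}
\end{proof}

\subsection{Negative values}\label{sec:neg}

In this subsection we relabel $M$ as $\{1,\dots,m\}$ and write $F(z)=\prod_{i=1}^mr_i^{z_i}$. By \eqref{eq:vertex}, there is a $p\in\{0,1\}$ such that the points of type (N) are the vertices with $z_H=\one$ and $z(O)\equiv p\pmod2$. We need a small formulation of
\[
Q_p=\conv\{(z,t)\mid z\in\{0,1\}^m,\ z(O)\equiv p\ (\mathrm{mod}\ 2),\ 0\le t\le F(z)\}.
\]

\subsubsection{Without the parity constraint}

Let $Q=\conv\{(z,t)\mid z\in\{0,1\}^m,\ 0\le t\le F(z)\}$. Its upper boundary is the known concave envelope, which has up to $m!$ pieces \cite{Ben,TRX}. The recursion below is in the spirit of the sequential formulation of Border's polytope by Alaei et al.\ \cite{AFHHM}.

\begin{lemma}\label{lem:Q}
The polytope $Q$ has a linear formulation of size $O(n^2)$.
\end{lemma}
\begin{proof}
Given $z\in[0,1]^m$, put $z_{m+1}=1$ and $y_{0,i}=z_i$. Define
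\begin{equation}\label{eq:rec}
y_{k,i}=y_{k-1,i}+(r_k-1)\min\{y_{k-1,i},\,y_{k-1,k}\},\qquad1\le k<i\le m+1.
\end{equation}
The right-hand side is concave and nondecreasing in its arguments. So every $y_{k,i}$ is a concave function of $z$.

Let $\tau$ be uniform on $[0,1]$, and let $\zeta_i$ be the indicator of the event $\tau\le z_i$. We claim that $y_{k,i}=\mathbb E\big[\zeta_i\prod_{h\le k}r_h^{\zeta_h}\big]$. This follows by induction on $k$ from two facts. First, $r_k^{\zeta_k}=1+(r_k-1)\zeta_k$. Second, the events are nested, so $\zeta_i\zeta_k$ equals whichever of $\zeta_i,\zeta_k$ is everywhere the smaller.

Thus the concave function $y_{m,m+1}$ agrees with $F$ at binary points. Its value at $z$ is also the mean of $F$ under a distribution on $\{0,1\}^m$ with mean $z$. Hence $Q=\{(z,t)\mid z\in[0,1]^m,\ 0\le t\le y_{m,m+1}\}$. By monotonicity we may replace ``$=$'' by ``$\le$'' in \eqref{eq:rec}, which gives two linear inequalities for each pair $(k,i)$.
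\end{proof}

\subsubsection{Imposing the parity constraint}

We use a construction of Fiorini, Huynh and Weltge \cite{FHW}. Let $\varphi$ be a Boolean formula with AND and OR gates, whose leaves are conditions $z_i=0$ or $z_i=1$. For a polytope $X\subseteq[0,1]^m\times\R$, define $\varphi(X)\subseteq X$ recursively. A leaf gives the corresponding face of $X$. An AND gate takes the intersection, and an OR gate takes the convex hull of the union. Three properties follow by induction on the formula.
\begin{itemize}
\item[(F1)] The set $\varphi(X)$ contains every $(z,t)\in X$ such that $z$ is binary and satisfies $\varphi$.
\item[(F2)] If $v\in\{0,1\}^m$ violates $\varphi$, then $\varphi(X)$ lies in the convex hull of the faces given by the leaves that $v$ violates.
\item[(F3)] If $\varphi$ has $L$ leaves and $X$ has a linear formulation of size $s$, then $\varphi(X)$ has one of size at most $L(s+2)$.
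\end{itemize}
For (F2), note that $v$ violates some input of a violated AND gate and all inputs of a violated OR gate.

We also use Valiant's theorem that threshold functions of at most $n$ variables have monotone formulas with $O(n^{5.3})$ leaves \cite{Val}. Formulas of polynomial size can be constructed deterministically from the sorting networks of \cite{AKS}.

\begin{proposition}\label{prop:parity}
The polytope $Q_p$ has a linear formulation of size polynomial in $n$, for all $r_1,\dots,r_m\ge1$.
\end{proposition}
\begin{proof}
We may assume $Q_p\ne\emptyset$. Let $0\le k\le|O|$ with $k\equiv p\pmod 2$. Take a formula $\varphi_k$ of polynomial size for $z(O)\ge k$ whose leaves have the form $z_i=1$, $i\in O$. Likewise, take a formula $\psi_k$ for $z(O)\le k$ whose leaves have the form $z_i=0$, $i\in O$. A condition that always holds acts as the identity. Put
\[
R_k=\varphi_k(\psi_k(Q)).
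\]
We show that $Q_p=\conv\bigcup_kR_k$. The proposition then follows from Lemma~\ref{lem:Q} and (F3). Property (F1) gives the inclusion $\subseteq$.

For the converse, note that $Q_p$ is closed under decreasing $t$ towards $0$. So it is described by $t\ge0$ and its valid inequalities of the form
\begin{equation}\label{eq:valid}
c_0+c^\top z\ge\gamma t,\qquad\gamma\ge0.
\end{equation}
Fix one of these. Call a binary vector $z$ \emph{bad} if $c_0+c^\top z<\gamma F(z)$. Bad vectors have $z(O)\not\equiv p$. Let $\mathcal C$ be the family of sets $\{i\in O\mid z_i=1\}$ with $z$ bad.

\begin{claim}
The family $\mathcal C$ is a chain under inclusion.
\end{claim}
\begin{proof}[Proof of Claim]\renewcommand{\qedsymbol}{$\diamond$}
Let $z$ be bad and $i\in O$. Flipping $z_i$ gives a vector of parity $p$, which is not bad. So the flip strictly increases $c^\top z-\gamma F(z)$. This means that
\[
c_i>\gamma(r_i-1)F(z)\ \text{ if }z_i=0,\qquad c_i<\gamma(1-1/r_i)F(z)\ \text{ if }z_i=1.
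\]
Let $z,z'$ be bad with $F(z)\le F(z')$. If $z_i=1$ and $z_i'=0$ for some $i\in O$, then
\[
\gamma(r_i-1)F(z')<c_i<\gamma(1-1/r_i)F(z)\le\gamma(r_i-1)F(z'),
\]
which is impossible.
\end{proof}

No member of $\mathcal C$ has cardinality $k$. Let $A$ be the largest member with $|A|<k$, and let $A'$ be the smallest member with $|A'|>k$. Suppose first that both exist. Applying (F2) to the indicator vector of $A'$ gives
\[
\psi_k(Q)\subseteq\conv\bigcup_{j\in A'}\big(Q\cap\{z_j=0\}\big).
\]
Applying (F2) to the indicator vector of $A$, and using that each equation $z_i=1$ defines a face, we obtain
\[
R_k\subseteq\conv\bigcup_{i\in O\setminus A}\ \bigcup_{j\in A'}\big(Q\cap\{z_i=1,\ z_j=0\}\big).
\]
By the claim, every member of $\mathcal C$ is contained in $A$ or contains $A'$. So no bad vector has $z_i=1$ and $z_j=0$ for such a pair $i,j$. Hence \eqref{eq:valid} holds at every vertex of each of these faces of $Q$, and therefore on $R_k$.

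If $A$ does not exist, omit the condition $z_i=1$ and use $\varphi_k(X)\subseteq X$. If $A'$ does not exist, omit the condition $z_j=0$ and use $\psi_k(Q)\subseteq Q$. In all cases $R_k\subseteq Q_p$.
\end{proof}

\begin{remark}
This formulation has size $O(n^{14})$, but linear optimization over $Q_p$ is much cheaper. Let $z^*$ maximize $c^\top z+F(z)$ over the binary vectors of parity $p$. Put $t=F(z^*)$ and $a_i=\ln r_i$. Since $F(z)\ge t+ta^\top(z-z^*)$, every maximizer of $(c+ta)^\top z$ over the same set is also optimal. One such maximizer is the indicator vector of $\{i\mid c_i+ta_i>0\}$ with at most one entry flipped. These sets are nested as $t$ varies, so it suffices to compare $(m+1)^2$ candidates. By Proposition~\ref{prop:star}, linear optimization over $\conv\G_B$ with $\zero\in B$ thus reduces to examining $n$ edges and $O(n^2)$ vertices.
\end{remark}

\subsection{Convex hull}

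\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Let $X_f$ be the convex hull of the union of the following compact convex sets.
\begin{itemize}
\item[(Z)] For each $j\notin D$, the set $\{(x,0)\mid x\in B,\ x_j=0\}$.
\item[(P)] The sets $X^+$ of \S\ref{sec:pos}, one for each choice of $j$, $J$, $\pi$ and $K$ with a nonempty group. By \eqref{eq:theta} there are $O(n^2d\,\Pi\log^2\rho)$ of them.
\item[(N)] For each of the $\Pi$ values $\pi$ with $Y(D,\pi)\neq\emptyset$, the projection onto the $(x,w)$-space of
\[
z_H=\one,\qquad z_D\in Y(D,\pi),\qquad(z_M,t)\in Q_p,\qquad w=-|C|\,\pi t.
\]
\end{itemize}
Each of these sets consists of valid points. This is clear for (Z), and it is Proposition~\ref{prop:pos} for (P). A set in (N) is the convex hull of points $(x,w)$ in which $x$ is a vertex of $B$ and $w\ge-|C|\pi F(z_M)=f(x)$.

Together, the sets contain $(x,f(x))$ for every generating point $x$. By Lemma~\ref{lem:gen},
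\[
\vex_B[f](x)=\min\{w\mid(x,w)\in X_f\}\qquad\forall x\in B.
\]
Consequently,
\[
\conv\G_B=\{(x,w)\mid\exists\,w',w'':\ (x,w')\in X_{x^\alpha},\ (x,w'')\in X_{-x^\alpha},\ w'\le w\le-w''\}.
\]
The size is polynomial in $n,d,\log\rho,\Pi$ by Observation~\ref{obs:ops} and Proposition~\ref{prop:parity}. Cones are needed only for the constraints $P\xi_m^{\,a}\le w$ with $a\ge2$.
\end{proof}

\section{Lower bound for positive boxes}\label{sec:lower}

Over a positive box, the hull has faces that encode the subset product problem.

\begin{lemma}\label{lem:face}
Let $B=\prod_j[1,u_j]$, $r_j=u_j^{\alpha_j}$ and $\pi>0$. Then $\conv\G_B$ has a face, possibly empty, that is affinely isomorphic to
\[
Y=\conv\Big\{z\in\{0,1\}^n\ \Big|\ \prod_jr_j^{z_j}=\pi\Big\}.
\]
\end{lemma}
\begin{proof}
Write $x_j=1+(u_j-1)z_j$ and $L(z)=\sum_jz_j\ln r_j$. Since the logarithm is strictly concave and the exponential is strictly convex,
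\[
x^\alpha\ \ge\ e^{L(z)}\ \ge\ \pi\big(1+L(z)-\ln\pi\big)\qquad\forall x\in B.
\]
Equality holds throughout exactly when $z$ is binary and $L(z)=\ln\pi$. The right-hand side is affine in $x$, so it exposes the face $\{(x,\pi)\mid z\in Y\}$.
\end{proof}

We combine this lemma with the usual encoding of equations by primes \cite{GJ} and with two known bounds on stable set polytopes. A similar transfer was used for knapsack polytopes in \cite{PV}.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:lower}}]
Let $G=(W,E)$ be a graph without isolated vertices, with $|W|+|E|\le n$. Assign one coordinate to each vertex and one to each edge. Choose distinct primes $p_0$ and $p_e$, $e\in E$, all of size $O(n\log n)$. Put
\[
r_i=\prod_{e\ni i}p_e\quad(i\in W),\qquad r_e=p_e\quad(e\in E),\qquad\pi=\prod_{e\in E}p_e,
\]
and let $r_j=p_0$ for all unused coordinates. Define $u_j=r_j^{1/\alpha_j}$. Then $\log\rho=O(n\log n)$.

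By unique factorization, a binary vector $z$ has $\prod_jr_j^{z_j}=\pi$ if and only if its unused coordinates vanish and $z_i+z_{i'}+z_e=1$ for every edge $e=\{i,i'\}$. Hence $Y$ projects onto the stable set polytope of $G$. By Lemma~\ref{lem:face}, every linear or semidefinite formulation of $\conv\G_B$ gives one of the same kind and size for that polytope.

Lee, Raghavendra and Steurer \cite{LRS} proved that there are graphs on $N$ vertices whose stable set polytopes need semidefinite formulations of size $2^{\Omega(N^{1/13})}$. Deleting isolated vertices changes the minimum size by at most $2N$. Taking $N=\lfloor\sqrt n\rfloor$ gives the first claim.

G\"o\"os, Jain and Watson \cite{GJW} constructed bounded-degree graphs on $N$ vertices whose stable set polytopes need linear formulations of size $2^{\Omega(N/\log N)}$. For these graphs we can take $N=\Omega(n)$. When $\alpha=\one$, the bounds $u_j=r_j$ are integers of size $n^{O(1)}$. This gives the second claim.
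\end{proof}

\end{document}
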